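\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{O}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hs}{\mathfrak{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\gan}{\gamma_{\mathrm{n}}}
\newcommand{\vbf}{\mathbf{v}}
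\newcommand{\wbf}{\mathbf{w}}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Random acoustic boundary conditions and compact resolvents:\\
a short proof from Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karabash parametrized the m-dissipative boundary conditions for the acoustic
system in a Lipschitz domain $\D$ by contractions $K$ in $L^2(\pa\D)$. He proved
that a random $K$ gives an operator with a measurable resolvent, and that this
resolvent is compact on the complement of the static fields exactly when $K+I$
is compact. We prove these theorems, in the same generality, from the trace
theorems, Green's formula, and the theorems of Rellich and Poincar\'e. We use no
Neumann-to-Dirichlet maps, Krein-type formulae, linear relations, or theorems on
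random inverses. The compactness criterion comes from one observation: along
weakly null sequences of gradient-type states, the energy tends to zero if and
only if the normal trace does. The criterion for i.i.d.\ diagonal impedances in
terms of Weyl's law then follows from the Borel--Cantelli lemmas.
\end{abstract}

{\small\noindent MSC2020-classes: 60H25, 35F45, 47B80, 47B44, 35P05}

\section{Introduction}\label{s:i}

This paper gives a short proof of the main result of Karabash \cite{K24} on
acoustic resonators with random dissipative boundary conditions. The resonator
occupies a bounded Lipschitz domain $\D\subset\RR^d$. Its state
$\Psi=\{\vbf,p\}$ evolves according to $\ii\pa_t\Psi=\mathfrak a\Psi$, where
\begin{equation}\label{e:a}
\mathfrak a\{\vbf,p\}=-\ii\,\{\al^{-1}\nabla p,\ \beta^{-1}\Div\vbf\}
\end{equation}
and the material parameters $\al,\beta$ are bounded, measurable, and uniformly
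positive. An uncertain outer medium is modelled by a random, possibly non-local,
boundary condition. In \cite{K24} the resulting operator is required to have
three properties:
\begin{itemize}
\item[(A1)] it is almost surely (a.s.) m-dissipative;
\item[(A2)] its resolvent depends measurably on the random parameter;
\item[(A3)] after the static fields are removed, its resolvent is a.s.\ compact.
\end{itemize}
The answer found there is that the boundary conditions satisfying (A1)
correspond to contractions $K$ in $L^2(\pa\D)$, that (A2) holds if $K$ is
weakly measurable, and that (A3) then holds if and only if $K+I$ is a.s.\
compact \cite[Theorems 2.1, 2.6, 2.13]{K24}.

The proof in \cite{K24} obtains (A1) from the m-boundary tuples of \cite{EK22}.
For (A2) it constructs Neumann-to-Dirichlet maps, derives a Krein-type resolvent
formula from the Derkach--Malamud theory \cite{DM91}, and applies Han\v s's
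theorem on random inverses. For (A3) it combines the resolvent compactness of
the Neumann problem \cite{L86} with an abstract theorem on differences of
resolvents \cite[Theorem 3.1]{GG91}. The later criterion for impedance operators
in \cite{K25} rests on the same abstract theorem. Wang's recent description of
selfadjoint extensions with compact resolvent \cite{W26} again goes through a
Krein-type formula.

We never compute a resolvent. We write the boundary condition as
$\Ga_-\Psi=K\Ga_+\Psi$, where $\Ga_\pm$ are the sum and the difference of the
two normalized traces, and make two observations.
\begin{itemize}
\item A solution for $K$ is turned into a function satisfying the boundary
condition for another contraction $L$ by adding a lift of $(L-K)\Ga_+\Psi$.
Hence the resolvent is strongly continuous in $K$, which gives (A2).
\item By Green's formula and Rellich's theorem, the embedding of the reduced
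operator domain into the energy space is compact if and only if the normal trace
is compact on this domain. Up to an isomorphism, the normal trace is
$(K+I)\Ga_+$, and $\Ga_+$ is onto. This gives both directions of the criterion
for (A3) at once.
\end{itemize}

Section \ref{s:Main} states the three theorems and deduces the application to
Weyl's law. The theorems are proved in Sections \ref{s:BT}, \ref{s:Rand}, and
\ref{s:Comp}. Section \ref{s:dis} contains remarks that are not needed for the
proofs.

The theorems themselves are due to Karabash. The argument of Section \ref{s:BT}
is classical and is included to keep the proof complete. It goes back to
Phillips \cite{P59} and Kochubei \cite{Ko75}, see also \cite{GG91}. Versions
without linear relations were given by Wegner \cite{We17} and by Arendt,
Chalendar, and Eymard \cite{ACE22}; the latter paper treats the wave equation in
Lipschitz domains. The sufficiency half of Lemma \ref{l:key} uses the familiar
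device of testing a gradient field against its potential. For related
sufficient conditions of compactness, see Pauly and Skrepek \cite{PS21} and, in
the case of boundary damping, Jacob and Skrepek \cite{JS21}. Our contribution is
to use this device as an equivalence and, together with Lemma \ref{l:cont}, to
remove the resolvent calculus from the proof.

\medskip\noindent\textbf{Notation.}
Hilbert spaces are complex, and inner products $(\cdot|\cdot)$ are linear in the
first argument. A contraction is an everywhere defined operator of norm at most
$1$. We write $\sigma(T)$, $\sigma_{\mathrm p}(T)$, and $\sigma_\disc(T)$ for the
spectrum, the set of eigenvalues, and the set of isolated eigenvalues of finite
algebraic multiplicity. Further, $\CC_+=\{z:\im z>0\}$, and $f\asymp g$ means
$c^{-1}g\le f\le cg$ with a constant $c>0$.

\section{Main results of the paper}\label{s:Main}

Let $\D\subset\RR^d$, $d\ge2$, be a bounded connected open set with Lipschitz
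boundary. Put $\Hs=L^2(\pa\D)$ and
$\HH(\Div)=\{\vbf\in L^2(\D,\CC^d):\Div\vbf\in L^2(\D)\}$. Besides elementary
Hilbert space theory, the proofs of Theorems \ref{t:det}--\ref{t:comp} use only
the following standard facts (see, e.g., \cite[Chapter I]{GR86}).
\begin{itemize}
\item[(F1)] The trace $\ga_0:H^1(\D)\to H^{1/2}(\pa\D)$ and the normal trace
$\gan:\HH(\Div)\to H^{-1/2}(\pa\D)$ are bounded and surjective. Their kernels
$H^1_0(\D)$ and $\HH_0(\Div)$ are the closures of the test functions and of the
test fields. With the sesquilinear pairing $\langle\cdot,\cdot\rangle$ of
$H^{-1/2}(\pa\D)$ and $H^{1/2}(\pa\D)$,
\begin{equation}\label{e:Green}
(\vbf|\nabla\varphi)_{L^2}+(\Div\vbf|\varphi)_{L^2}
=\langle\gan\vbf,\ga_0\varphi\rangle,
\qquad \vbf\in\HH(\Div),\ \varphi\in H^1(\D).
\end{equation}
\item[(F2)] The embedding $H^1(\D)\hookrightarrow L^2(\D)$ is compact (Rellich),
and $\|u\|_{H^1}\le c\|\nabla u\|_{L^2}$ whenever $\int_\D u=0$ (Poincar\'e).
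\end{itemize}

\subsection{Deterministic boundary conditions}

Let $\al\in L^\infty(\D,\RR^{d\times d}_{\mathrm{sym}})$ and
$\beta\in L^\infty(\D,\RR)$ be uniformly positive. The energy space $\XX$ is
$L^2(\D,\CC^d)\times L^2(\D)$ with the norm
\[
\|\{\vbf,p\}\|^2_{\XX}=(\al\vbf|\vbf)_{L^2}+(\beta p|p)_{L^2}.
\]
Let $\A$ be the symmetric operator in $\XX$ given by \eqref{e:a} on
$\HH_0(\Div)\times H^1_0(\D)$. By the definition of weak derivatives, $\A^*$ is
given by \eqref{e:a} on
\[
\Dm=\HH(\Div)\times H^1(\D).
\]
We regard $\Dm$ as a Hilbert space with the graph norm of $\A^*$, which is
equivalent to the product norm.

Fix any linear homeomorphism $V:\Hs\to H^{1/2}(\pa\D)$. Define the linear
homeomorphism $V^\natural:H^{-1/2}(\pa\D)\to\Hs$ by
$(V^\natural g|h)_\Hs=\langle g,Vh\rangle$. For a contraction $K$ in $\Hs$, let
$\A_K$ be the restriction of $\A^*$ to the set $\Dm_K$ of all $\{\vbf,p\}\in\Dm$
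with
\begin{equation}\label{e:BC}
(K+I)V^{-1}\ga_0p+(K-I)V^\natural\gan\vbf=0 .
\end{equation}
As in \cite{K24}, an operator $T$ is \emph{m-dissipative} if every $z\in\CC_+$
is in its resolvent set and $\|(T-z)^{-1}\|\le1/\im z$.

\begin{thm}[{\cite[Theorem 2.1]{K24}}]\label{t:det}
The map $K\mapsto\A_K$ is a bijection from the contractions in $\Hs$ onto the
m-dissipative extensions of $\A$. The operator $\A_K$ is selfadjoint if and only
if $K$ is unitary.
\end{thm}

\subsection{Random boundary conditions}

Let $(\Omega,\mathcal F,\PP)$ be a complete probability space. An a.s.\ defined
family $\omega\mapsto T_\omega$ of bounded operators is a \emph{random bounded
operator} if all the functions $\omega\mapsto(T_\omega f|g)$ are measurable. It
is a \emph{random contraction} if, in addition, $\|T_\omega\|\le1$ a.s. An a.s.\
m-dissipative family is \emph{random-m-dissipative} if $(T-z)^{-1}$ is a random
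bounded operator for all $z\in\CC_+$. An a.s.\ selfadjoint family is
\emph{random-selfadjoint} if this holds for all $z\notin\RR$. After a change on
a null set, we may assume that a random contraction is a contraction for every
$\omega$.

\begin{thm}[{\cite[Theorem 2.6]{K24}}]\label{t:rand}
If $K$ is a random contraction in $\Hs$, then $\A_K$ is random-m-dissipative. If
$K$ is also a.s.\ unitary, then $\A_K$ is random-selfadjoint.
\end{thm}

\subsection{Partial compactness of resolvents}

The spaces of static fields and of gradient-type states are
\[
\XX_0=\{\{\vbf,0\}:\vbf\in\HH_0(\Div),\ \Div\vbf=0\},\qquad
\GG=\al^{-1}\nabla H^1(\D)\times L^2(\D).
\]
We check in Section \ref{s:Red} that $\XX=\XX_0\oplus\GG$ and that this
decomposition reduces every $\A_K$ to $0\oplus\A_K|_\GG$. The main theorem is
the following.

\begin{thm}[{\cite[Theorem 2.13]{K24}}]\label{t:comp}
Let $K$ be a random contraction in $\Hs$. Then $\A_K|_\GG$ is
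random-m-dissipative in $\GG$, the set
$\Omega_{\mathrm c}=\{\omega:K_\omega+I\text{ is compact}\}$ is an event, and the
following statements hold.
\begin{itemize}
\item[(i)] $\A_{K_\omega}|_\GG$ has a compact resolvent if and only if
$\omega\in\Omega_{\mathrm c}$. Thus the resolvent is compact with probability
$\PP(\Omega_{\mathrm c})$, and it is a.s.\ compact exactly when $K+I$ is.
\item[(ii)] On $\Omega_{\mathrm c}$ we have
$\sigma(\A_K|_\GG)=\sigma_\disc(\A_K|_\GG)$ and
$\sigma(\A_K)=\sigma_{\mathrm p}(\A_K)$.
\item[(iii)] If $K$ is a.s.\ unitary, then $\A_K|_\GG$ is random-selfadjoint and
\[
\PP\{\sigma(\A_K|_\GG)=\sigma_\disc(\A_K|_\GG)\}=\PP(\Omega_{\mathrm c}).
\]
\end{itemize}
\end{thm}

\begin{rem}\label{r:2nd}
The map $\{u,p\}\mapsto\{-\al^{-1}\nabla u,p\}$ is unitary from
$(H^1(\D)/\CC)\times L^2(\D)$, with the energy norm, onto $\GG$. Under this map
\eqref{e:a} corresponds to the second order expression
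$\{u,p\}\mapsto\ii\{p,\beta^{-1}\Div\al^{-1}\nabla u\}$. So every statement about
$\A_K|_\GG$ is also a statement about the second order operators of \cite{K24}.
\end{rem}

\subsection{Diagonal impedances and Weyl's law}

Let $\{y_j\}_{j\in\NN}$ be an orthonormal basis of $\Hs$ consisting of
eigenfunctions of the nonnegative Laplace--Beltrami operator on $\pa\D$, with
eigenvalues $0=\mu_1\le\mu_2\le\dots\to\infty$. Put
$\Nc(\lambda)=\#\{j:\mu_j\le\lambda\}$. By \cite{GMMM11}, $H^{\pm1/2}(\pa\D)$
consists of the series $\sum f_jy_j$ with $\sum(1+\mu_j)^{\pm1/2}|f_j|^2<\infty$,
and these sums are the squares of equivalent norms.

Let $\zeta_j$ be complex random variables with $\re\zeta_j\ge0$. Let $Z$ be the
closure of the map $y_j\mapsto\zeta_jy_j$ as an operator from $H^{1/2}(\pa\D)$ to
$H^{-1/2}(\pa\D)$. Truncating the series shows that $Zf=g$ means
$g_j=\zeta_jf_j$ for all $j$. Let $\A^\zeta$ be the restriction of $\A^*$ defined
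by $Z\ga_0p=\gan\vbf$.

\begin{cor}[{\cite[Theorems 2.21, 2.22, Corollary 2.23]{K24}}]\label{c:Weyl}
The operator $\A^\zeta$ is random-m-dissipative. Let $P$ be the probability that
$\A^\zeta|_\GG$ has a compact resolvent.
\begin{itemize}
\item[(i)] $P=\PP\{\zeta_j/\sqrt{\mu_j}\to0\}$. If all $\zeta_j$ are purely
imaginary, $P$ is also the probability that $\A^\zeta|_\GG$ has purely discrete
spectrum.
\item[(ii)] Let the $|\zeta_j|$ be independent. Then $P=1$ if
$\sum_j\PP\{|\zeta_j|\ge\delta\sqrt{\mu_j}\}<\infty$ for every $\delta>0$, and
$P=0$ otherwise.
\item[(iii)] Let the $|\zeta_j|$ be i.i.d. Then $P=1$ if and only if
$\EE\,\Nc(|\zeta_1|^2/\delta^2)<\infty$ for every $\delta>0$. If
$\Nc(\lambda)\asymp\lambda^{(d-1)/2}$ for large $\lambda$, this is equivalent to
$\EE|\zeta_1|^{d-1}<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
As in \cite{K24}, take $Vy_j=V^\natural y_j=(1+\mu_j)^{-1/4}y_j$ and
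\[
Ky_j=\frac{w_j-1}{w_j+1}\,y_j,\qquad w_j=\frac{\zeta_j}{\sqrt{1+\mu_j}} .
\]
Then $K$ is a random contraction, and it is unitary if all $\re\zeta_j=0$. The
$j$-th coordinate of \eqref{e:BC} is equivalent to
$(\gan\vbf)_j=\zeta_j(\ga_0p)_j$, so $\A^\zeta=\A_K$. The diagonal operator $K+I$
has the entries $2w_j/(w_j+1)$, so it is compact if and only if $w_j\to0$.
Theorems \ref{t:rand} and \ref{t:comp} now give the first assertion and (i). The
two Borel--Cantelli lemmas give (ii). In the i.i.d.\ case the series in (ii)
equals
\[
\sum_j\PP\{\mu_j\le|\zeta_1|^2/\delta^2\}=\EE\,\Nc(|\zeta_1|^2/\delta^2),
\]
which gives (iii).
\end{proof}

\begin{rem}
In \cite{K24}, the condition in (ii) is written as the positivity of a tail of
the product $\prod_j\PP\{|\zeta_j|<\delta\sqrt{\mu_j}\}$, which is equivalent.
The estimate for $\Nc$ assumed in (iii) is now known for every Lipschitz
boundary \cite{K26}.
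\end{rem}

\section{Boundary maps and the proof of Theorem \ref{t:det}}\label{s:BT}

For $\Psi=\{\vbf,p\}\in\Dm$ put
\[
\Ga_\pm\Psi=\tfrac1{\sqrt2}\bigl(V^\natural\gan\vbf\pm V^{-1}\ga_0p\bigr).
\]
By (F1), the map $\Ga=\{\Ga_+,\Ga_-\}:\Dm\to\Hs\oplus\Hs$ is bounded and
surjective, and its kernel is $\dom\A$. Condition \eqref{e:BC} reads
$\Ga_-\Psi=K\Ga_+\Psi$. Hence $\Dm_K$ is closed in $\Dm$, it contains $\dom\A$,
and
\begin{equation}\label{e:graph}
\Ga\Dm_K=\{\{h,Kh\}:h\in\Hs\}.
\end{equation}
For $\Phi=\{\wbf,q\}\in\Dm$, two applications of \eqref{e:Green} give
\begin{equation}\label{e:G2}
\begin{aligned}
(\A^*\Psi|\Phi)_\XX-(\Psi|\A^*\Phi)_\XX
&=-\ii\bigl[\langle\gan\vbf,\ga_0q\rangle
+\overline{\langle\gan\wbf,\ga_0p\rangle}\,\bigr]\\
&=\ii\bigl[(\Ga_-\Psi|\Ga_-\Phi)_\Hs-(\Ga_+\Psi|\Ga_+\Phi)_\Hs\bigr].
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{e:en}
2\im(\A^*\Psi|\Psi)_\XX=\|\Ga_-\Psi\|^2-\|\Ga_+\Psi\|^2 .
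\end{equation}

\begin{proof}[Proof of Theorem \ref{t:det}]
\emph{Step 1: $\A_K$ is m-dissipative.} Since $\A\subseteq\A_K$, we have
$\A_K^*\subseteq\A^*$. So \eqref{e:graph} and \eqref{e:G2} show that
\begin{equation}\label{e:adj}
\dom\A_K^*=\{\Phi\in\Dm:\Ga_+\Phi=K^*\Ga_-\Phi\}.
\end{equation}
Let $z\in\CC_+$. By \eqref{e:en}, $\im(\A_K\Psi|\Psi)\le0$ on $\Dm_K$, and
therefore $\|(\A_K-z)\Psi\|\ge\im z\,\|\Psi\|$. As $\A_K$ is closed, $\A_K-z$ has
closed range. If $\Phi$ is orthogonal to this range, then
$\A_K^*\Phi=\bar z\Phi$, and \eqref{e:en} and \eqref{e:adj} give
\[
-2\im z\,\|\Phi\|^2=\|\Ga_-\Phi\|^2-\|K^*\Ga_-\Phi\|^2\ge0 .
\]
Thus $\Phi=0$, and $\A_K-z$ is onto.

\emph{Step 2: every m-dissipative extension $T$ of $\A$ is some $\A_K$.} Let
$\Psi\in\dom T$. Expanding $\|(T-\ii t)\Psi\|^2\ge t^2\|\Psi\|^2$ and letting
$t\to+\infty$, we get $\im(T\Psi|\Psi)\le0$. Replace $\Psi$ here by $\Psi+c\Phi$
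with $\Phi\in\dom\A$ and $c\in\CC$. The result is
\[
\im(T\Psi|\Psi)+\im\bigl(\bar c\,[(T\Psi|\Phi)-(\Psi|\A\Phi)]\bigr)\le0 .
\]
Since $c$ is arbitrary, the square bracket vanishes, that is, $T\subseteq\A^*$.
Now \eqref{e:en} gives $\|\Ga_-\Psi\|\le\|\Ga_+\Psi\|$ on $\dom T$. So
$\Ga_+\Psi\mapsto\Ga_-\Psi$ is a well-defined linear map on $\Ga_+\dom T$ of norm
at most $1$. Extend it by continuity, and by zero on the orthogonal complement,
to a contraction $K$. Then $T\subseteq\A_K$. Equality holds because $T-\ii$ is
onto and $\A_K-\ii$ is injective.

\emph{Step 3.} By \eqref{e:graph}, $\A_K$ determines $K$. By \eqref{e:graph} and
\eqref{e:adj}, $\A_K=\A_K^*$ if and only if
$\{\{h,Kh\}:h\in\Hs\}=\{\{K^*g,g\}:g\in\Hs\}$. This means $K^*K=KK^*=I$.
\end{proof}

\section{Continuity of resolvents and the proof of Theorem \ref{t:rand}}
\label{s:Rand}

Fix $z\in\CC_+$ and write $R_K=(\A_K-z)^{-1}$.

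\begin{lem}\label{l:cont}
There is a constant $c_z$ such that, for all contractions $K,L$ and all
$f\in\XX$,
\[
\|R_Lf-R_Kf\|_\XX\le c_z\|(L-K)\Ga_+R_Kf\|_\Hs .
\]
\end{lem}

\begin{proof}
The surjection $\Ga$ has a bounded right inverse. So there is a bounded
$E:\Hs\to\Dm$ with $\Ga_+E=0$ and $\Ga_-E=I$. Put $\Psi=R_Kf$ and
$h=(L-K)\Ga_+\Psi$. Then
\[
\Ga_-(\Psi+Eh)=K\Ga_+\Psi+h=L\Ga_+(\Psi+Eh),
\]
so $\Psi+Eh\in\Dm_L$. Therefore $\Psi+Eh=R_L\bigl(f+(\A^*-z)Eh\bigr)$, that is,
\[
R_Lf-R_Kf=Eh-R_L(\A^*-z)Eh .
\]
It remains to use $\|R_L\|\le1/\im z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rand}]
Let $\{e_j\}_{j\in\NN}$ be an orthonormal basis of $\Hs$. On the set of
contractions consider the metric
\[
\varrho(K,L)=\Bigl(\sum_{j,k}2^{-j}\,|((K-L)e_j|e_k)|^2\Bigr)^{1/2}.
\]
This metric space is separable, being isometric to a subset of $\ell^2(\NN^2)$,
and convergence in it is strong operator convergence. By Lemma \ref{l:cont}, each
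function $K\mapsto(R_Kf|g)_\XX$ is $\varrho$-continuous.

For a random contraction, $\omega\mapsto\varrho(K_\omega,L)$ is measurable for
every $L$. Open sets are countable unions of balls, so $\omega\mapsto K_\omega$
is Borel measurable. Hence $\omega\mapsto(R_{K_\omega}f|g)_\XX$ is measurable. If
$K_\omega$ is unitary, then $\A_{K_\omega}$ is selfadjoint and its resolvent at
$\bar z$ is $R_{K_\omega}^*$, which covers the lower half-plane.
\end{proof}

\section{Normal traces and the proof of Theorem \ref{t:comp}}\label{s:Comp}

\subsection{Removing the static fields}\label{s:Red}

By Poincar\'e's inequality, $\GG$ is closed in $\XX$. A pair $\{\vbf,p\}$ is
orthogonal to $\GG$ if and only if $p=0$ and $(\vbf|\nabla\varphi)_{L^2}=0$ for
all $\varphi\in H^1(\D)$. By (F1), the last condition means $\Div\vbf=0$ and
$\gan\vbf=0$. Thus $\XX=\XX_0\oplus\GG$.

We have $\XX_0\subseteq\ker\A$, and $\A^*$ takes its values in $\GG$ by
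\eqref{e:a}. Hence $\Dm_K=\XX_0\oplus(\Dm_K\cap\GG)$ and
$\A_K=0\oplus\A_K|_\GG$. The resolvent of $\A_K|_\GG$ is therefore the
restriction of that of $\A_K$. So $\A_K|_\GG$ inherits m-dissipativity,
selfadjointness, and the measurability of Theorem \ref{t:rand}. Since $\Ga_+$
vanishes on $\XX_0$, \eqref{e:graph} also gives
\begin{equation}\label{e:onto}
\Ga_+(\Dm_K\cap\GG)=\Hs .
\end{equation}

\subsection{The compactness criterion}

\begin{lem}\label{l:key}
Let $\Psi_k=\{\vbf_k,p_k\}\in\Dm\cap\GG$ tend to $0$ weakly in $\Dm$. Then
\[
\|\Psi_k\|_\XX\to0\quad\Longleftrightarrow\quad
\|\gan\vbf_k\|_{H^{-1/2}(\pa\D)}\to0 .
\]
\end{lem}

\begin{proof}
By Rellich's theorem, $p_k\to0$ in $L^2(\D)$, so only $\vbf_k$ matters. Consider
the antilinear functionals on $H^1(\D)$
\[
\ell_k(\varphi)=(\vbf_k|\nabla\varphi)_{L^2},\qquad
m_k(\varphi)=\langle\gan\vbf_k,\ga_0\varphi\rangle .
\]
By \eqref{e:Green}, $m_k-\ell_k=(\Div\vbf_k|\cdot)_{L^2}$. The sequence
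$\Div\vbf_k$ is weakly null in $L^2(\D)$, and the unit ball of $H^1(\D)$ is
relatively compact in $L^2(\D)$. Hence $\|m_k-\ell_k\|\to0$.

Since $\ga_0$ is bounded and surjective,
$\|m_k\|\asymp\|\gan\vbf_k\|_{H^{-1/2}}$. Also $\|\ell_k\|\asymp\|\vbf_k\|_{L^2}$.
Here the upper bound is the Cauchy--Schwarz inequality. For the lower bound,
write $\vbf_k=\al^{-1}\nabla u_k$ with $\int_\D u_k=0$. Then
$\ell_k(u_k)=(\vbf_k|\al\vbf_k)_{L^2}\asymp\|\vbf_k\|^2_{L^2}$, while
$\|u_k\|_{H^1}\le c\|\vbf_k\|_{L^2}$ by Poincar\'e's inequality. All constants
are independent of $k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
(i) Fix a contraction $K$ and let $W=\Dm_K\cap\GG$, a closed subspace of $\Dm$.
The operator $\A_K-\ii$ is an isomorphism of $W$ onto $\GG$. So $\A_K|_\GG$ has a
compact resolvent if and only if the embedding $W\hookrightarrow\XX$ is compact.

A bounded operator between Hilbert spaces is compact if and only if it maps
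weakly null sequences to norm null sequences. By Lemma \ref{l:key}, the embedding
is therefore compact if and only if the map $\{\vbf,p\}\mapsto\gan\vbf$ is
compact from $W$ to $H^{-1/2}(\pa\D)$. For $\Psi=\{\vbf,p\}\in W$,
\[
\sqrt2\,V^\natural\gan\vbf=\Ga_+\Psi+\Ga_-\Psi=(K+I)\Ga_+\Psi .
\]
Here $V^\natural$ is a homeomorphism, and $\Ga_+:W\to\Hs$ is bounded and has a
bounded right inverse by \eqref{e:onto}. Hence the normal trace is compact on $W$
if and only if $K+I$ is compact.

It remains to see that $\Omega_{\mathrm c}$ is an event. Let $P_n$ be the
orthogonal projection onto the span of $e_1,\dots,e_n$. Then $K_\omega+I$ is
compact if and only if $\|(K_\omega+I)(I-P_n)\|\to0$. Each of these norms is
measurable, as the supremum of countably many moduli of matrix elements.

(ii) An operator with compact resolvent has purely discrete spectrum
\cite[Theorem III.6.29]{Kato}. The summand $0$ in $\A_K=0\oplus\A_K|_\GG$
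contributes only the eigenvalue $0$.

(iii) Random-selfadjointness was shown in Section \ref{s:Red}. By the spectral
theorem, a selfadjoint operator has purely discrete spectrum if and only if its
resolvent is compact. Now apply (i).
\end{proof}

\section{Discussion and additional remarks}\label{s:dis}

\subsection{What the proof uses}

No reference boundary condition enters Section \ref{s:Comp}. In particular, the
resolvent compactness of the Neumann problem, which is an input in \cite{K24}, is
here the special case $K=-I$. The Neumann-to-Dirichlet maps, the Krein-type
formula, and the description of general impedance operators in
\cite[Theorems 2.3--2.5]{K24} are of independent interest. We neither use nor
reprove them.

\subsection{A converse to Theorem \ref{t:rand}}

Take $z=\ii$, so that all $R_K$ are contractions in $\XX$. The map $K\mapsto R_K$
is then a homeomorphism onto its image for the strong operator topologies.
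Indeed, let $R_{K_k}\to R_K$ strongly and let $h\in\Hs$. By \eqref{e:graph},
$h=\Ga_+\Psi$ for some $\Psi=R_Kf$. The vectors $\Psi_k=R_{K_k}f$ converge to
$\Psi$ in $\XX$, and hence in $\Dm$, because $\A^*\Psi_k=f+\ii\Psi_k$. Thus
\[
K_kh=\Ga_-\Psi_k+K_k\Ga_+(\Psi-\Psi_k)\to\Ga_-\Psi=Kh .
\]
The measurability argument of Section \ref{s:Rand}, applied to contractions in
$\XX$, now shows that $K$ is a random contraction whenever $\A_K$ is
random-m-dissipative. So Theorem \ref{t:comp} covers every random-m-dissipative
extension of $\A$.

\begin{thebibliography}{99}

\bibitem{ACE22} W. Arendt, I. Chalendar, R. Eymard, Extensions of derivations
and symmetric operators, arXiv:2208.03981.

\bibitem{DM91} V. A. Derkach, M. M. Malamud, Generalized resolvents and the
boundary value problems for Hermitian operators with gaps, J. Funct. Anal. 95
(1991), 1--95.

\bibitem{EK22} M. Eller, I. M. Karabash, M-dissipative boundary conditions and
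boundary tuples for Maxwell operators, J. Differential Equations 325 (2022),
82--118.

\bibitem{GMMM11} F. Gesztesy, I. Mitrea, D. Mitrea, M. Mitrea, On the nature of
the Laplace--Beltrami operator on Lipschitz manifolds, J. Math. Sci. 172 (2011),
279--346.

\bibitem{GR86} V. Girault, P.-A. Raviart, Finite Element Methods for
Navier--Stokes Equations, Springer, 1986.

\bibitem{GG91} V. I. Gorbachuk, M. L. Gorbachuk, Boundary Value Problems for
Operator Differential Equations, Kluwer, 1991.

\bibitem{JS21} B. Jacob, N. Skrepek, Stability of the multidimensional wave
equation in port-Hamiltonian modelling, arXiv:2104.03163.

\bibitem{K24} I. M. Karabash, Random acoustic boundary conditions and Weyl's law
for Laplace-Beltrami operators on non-smooth boundaries, arXiv:2410.15150.
Theorem numbers refer to the version of October 2024.

\bibitem{K25} I. M. Karabash, M-dissipative generalized impedance boundary
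conditions, discrete spectra, and pointwise multipliers between fractional
Sobolev spaces, arXiv:2502.00493.

\bibitem{K26} I. M. Karabash, Sobolev multipliers and fractional Gaussian fields
on Lipschitz boundaries with applications to deterministic and random acoustic
systems, arXiv:2601.14600.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed.,
Springer, 1976.

\bibitem{Ko75} A. N. Kochubei, Extensions of symmetric operators and symmetric
binary relations, Math. Notes 17 (1975), 25--28.

\bibitem{L86} R. Leis, Initial Boundary Value Problems in Mathematical Physics,
Teubner and Wiley, 1986.

\bibitem{PS21} D. Pauly, N. Skrepek, A compactness result for the div-curl
system with inhomogeneous mixed boundary conditions for bounded Lipschitz
domains and some applications, arXiv:2103.06087.

\bibitem{P59} R. S. Phillips, Dissipative operators and hyperbolic systems of
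partial differential equations, Trans. Amer. Math. Soc. 90 (1959), 193--254.

\bibitem{W26} Y. Wang, Self-adjoint extensions with compact resolvent,
arXiv:2601.11074.

\bibitem{We17} S.-A. Wegner, Boundary triplets for skew-symmetric operators and
the generation of strongly continuous semigroups, arXiv:1611.08867.

\end{thebibliography}
\end{document}
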